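\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Unbounded Moments for Magnetized Vlasov-Poisson]{Unbounded Velocity Moments for the Vlasov-Poisson System in a Constant Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

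\begin{abstract}
Velocity moments of solutions to the 3D magnetized Vlasov-Poisson system are known to stay finite. We show that they need not stay bounded, even when the magnetic field is constant. For a generic smooth integrable datum supported in $\{|v|\le 1\}$, and in particular for arbitrarily small ones, every moment of order $k>2$ is unbounded in time. By conservation of energy this range is optimal. We also construct classical solutions whose velocity support and high moments grow at least like a power of $t$. The growth comes from a cyclotron resonance, which can transfer a fixed fraction of the kinetic energy to arbitrarily fast particles.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the large time behaviour of velocity moments for the magnetized Vlasov-Poisson system on $\R^3_x\times\R^3_v$,
\begin{equation}\label{VP}
\left\{\begin{array}{l}
\partial_t f+v\cdot\nabla_x f+(E-v\wedge B)\cdot\nabla_v f=0,\qquad E=-\nabla_xK\star\rho_f,\quad \rho_f\coloneqq\int_{\R^3}f\,dv,\\[2pt]
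f|_{t=0}=f^{\ini}\ge0 .
\end{array}\right.
\end{equation}
We take the Coulomb potential, of either sign, and a constant magnetic field:
\[
K(x)=\pm\frac1{4\pi|x|},\qquad B=e_3=(0,0,1).
\]
Every non-zero constant field reduces to this one through a rotation and the scaling $f\mapsto b^2f(bt,bx,v)$. With the sign $+$, the system describes a collisionless plasma of one species. The magnetic force does no work, so a particle can gain speed only at the expense of the others. We ask whether a small part of the plasma can go on doing so forever.

Without magnetic field, global classical solutions were constructed by Pfaffelmoser \cite{Pf} (see also \cite{Sch}), and velocity moments were propagated by Lions and Perthame \cite{LP} and by Pallard \cite{Pa}. These results leave room for growth as $t\to\infty$, and much effort has gone into limiting it. For repulsive interaction and compactly supported data, the bound on the velocity support was lowered from $t^{2/3}$ in \cite{Re98} to $t^{2/15}$, up to a logarithm, in \cite{CL}. Very recently Wang \cite{Wa} proved that it stays bounded.

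With a magnetic field, Knopf \cite{Kn} obtained global classical solutions for compactly supported data, and Rege propagated moments for constant fields \cite{R21} and for fields depending only on time \cite{R23}. Ben-Porat, Gagnebin, Iacobelli and Junn\'e \cite{BGIJ}, whose paper is our starting point, treated fields $B(t,x)$ in 2D, and in 3D for screened interaction, small data and fields that decay in time. Wu \cite{Wu} has since covered the 3D Coulomb case with large data and general bounded fields. All of these results are upper bounds which deteriorate with time. We know of no earlier example of a finite energy solution of the 3D system, with a constant magnetic field or with none, for which a velocity moment is finite initially and unbounded in time.

For a solution $f$ of \eqref{VP} we write
\[
M_k(t)\coloneqq\int_{\R^6}|v|^kf(t,x,v)\,dxdv,\qquad Q(t)\coloneqq\sup\{|v|:(x,v)\in\supp f(t)\},
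\]
and more generally $M_\Phi(t)=M_\Phi[f^{\ini}](t)\coloneqq\int\Phi(v)f(t)\,dxdv$. Let $\cX_c$ be the set of non-negative functions in $C_c^\infty(\R^3\times\{|v|<1\})$. For $s\in\{1,2,\dots,\infty\}$, let $\cX^s$ be the closure of $\cX_c$ in $L^1\cap C^s_b(\R^6)$, where $C^s_b$ carries the topology of uniform convergence of all derivatives of order at most $s$. This is a complete metric space. Each of its elements generates a unique global classical solution with $Q$ locally bounded, see Lemma \ref{lem:flow}. Our first result is the following.

\begin{theorem}\label{thm:generic}
Let $\Phi:\R^3\to[0,\infty)$ be continuous, with $\Phi(v)/|v|^2\to\infty$ as $|v|\to\infty$. Then the data for which $\limsup_{t\to\infty}M_\Phi(t)=\infty$ form a dense $G_\delta$ subset of $\cX^\infty$. In particular, for generic $f^{\ini}\in\cX^\infty$,
\[
\limsup_{t\to\infty}M_k(t)=\infty\qquad\text{for every }k>2 .
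\]
\end{theorem}

Since $M_2$ is bounded by conservation of energy, the hypothesis on $\Phi$ cannot be relaxed to quadratic growth. By density, the theorem applies to data which are arbitrarily small in $L^1$ and in $C^s_b$, for any $s$. It is deduced from a statement about finite times.

\begin{theorem}\label{thm:transfer}
There is an absolute constant $c_0>0$ with the following property. For all $\Lambda\ge1$, $m>0$, $\eta>0$ and $s\in\mathbb N$, there are $f^{\ini}\in\cX_c$ and $T>0$ such that $\|f^{\ini}\|_1=m$, $\|f^{\ini}\|_{C^s}\le\eta$ and
\begin{equation}\label{eq:transfer}
\int_{|v|\ge\Lambda}f(T,x,v)\,dxdv\ge \frac{c_0\,m}{\Lambda^2}.
\end{equation}
\end{theorem}

For small $\eta$ the energy gives $M_2(t)\le2m$, so \eqref{eq:transfer} is optimal up to the value of $c_0$. All particles start with speed less than $1$, and later a fixed fraction of the kinetic energy is carried by particles with speed at least $\Lambda$.

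Let us describe the mechanism. A long and dilute column of plasma, aligned with $B$, can gyrate as a whole at the cyclotron frequency. A particle inside it gyrates at a slightly different frequency, because of the space charge, so it is not in resonance with the column. However, if the particle drifts slowly along the column, and if the phase of the gyration varies along the column at the right rate, then the Doppler shift makes up for the difference. The speed of the particle now grows linearly in time. The total gain depends on the mass of the column divided by the drift speed, and so it can be large although the mass is small. To prove Theorem \ref{thm:transfer} we derive a linear model for this process and exhibit an explicit approximate solution of it. The derivation passes through a finite Larmor radius limit in the sense of Fr\'enod and Sonnendr\"ucker \cite{FS}. The averaged kernel which appears there is that of Bostan, Finot and Hauray \cite{BFH}.

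Theorems \ref{thm:generic} and \ref{thm:transfer} address a kinetic counterpart of Bourgain's question \cite{Bo} on the growth of Sobolev norms. The passage from large growth in finite time, as in \cite{CKSTT}, to unbounded orbits follows a scheme familiar from that subject, see Hani \cite{Ha} and Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV}. Our proof of Theorem \ref{thm:transfer} gives no useful rate. The third theorem provides one, valid at all large times.

\begin{theorem}\label{thm:poly}
For every integer $s\ge1$ there are $\gamma>0$ and a dense subset of $\cX^s$, made of $C^\infty$ functions, such that each of the corresponding solutions satisfies
\[
\int_{|v|\ge t^\gamma}f(t,x,v)\,dxdv\ge t^{-3}\qquad\text{for all sufficiently large }t .
\]
In particular $Q(t)\ge t^\gamma$ and $M_k(t)\ge t^{\gamma k-3}$ for these $t$ and all $k\ge0$.
\end{theorem}

The estimates in \cite[Section 3]{Wu}, applied on consecutive unit time intervals, give $Q(t)\le C(1+t)^C$. Thus the fastest possible growth is of polynomial type. To prove Theorem \ref{thm:poly} we send a very light bunch through a train of columns which gyrate with alternating phases. The columns must be controlled over times for which Gr\"onwall's lemma loses too much. We use instead the energy-Casimir method \cite{Ar}, with a functional built from energy and angular momentum as in O'Neil's confinement theorem \cite{ON}, together with the symmetry behind Kohn's theorem \cite{Ko}.

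We point out two limitations. First, the data constructed for Theorems \ref{thm:generic} and \ref{thm:poly} belong to the class of \cite{LP,R23}, but they are not compactly supported in $x$, and we do not control their position moments. Whether the theorem of \cite{Wa} survives in a constant magnetic field for compactly supported data is left open. Second, our exponent $\gamma$ is very small, so polynomial growth of $M_k$ is obtained only for large $k$.

Theorems \ref{thm:generic} and \ref{thm:transfer} are proved in \S\ref{sec:unbounded}, and Theorem \ref{thm:poly} in \S\ref{sec:poly}. The proofs are written for the sign $+$. The changes needed for the sign $-$ are listed in Remark \ref{rem:sign}.

\section{Unboundedness of moments}\label{sec:unbounded}

\subsection{Preliminaries}

We identify the plane orthogonal to $B$ with $\C$ and write $x=(x_\perp,x_3)$ with $x_\perp=x_1+ix_2$, and likewise for $v$ and $E$. Then $-v\wedge B=(iv_\perp,0)$. Introduce the guiding centre and the filtered velocity
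\[
X\coloneqq x_\perp+iv_\perp,\qquad V\coloneqq e^{-it}v_\perp,\qquad\text{so that}\qquad x_\perp=X-ie^{it}V .
\]
The characteristics of \eqref{VP} satisfy
\begin{equation}\label{char}
\dot X=iE_\perp,\qquad \dot V=e^{-it}E_\perp,\qquad \dot x_3=v_3,\qquad \dot v_3=E_3 .
\end{equation}

From the large data theory we need only the next statement.

\begin{proposition}[\cite{Kn,R23,Wu}]\label{prop:known}
Every $f^{\ini}\in\cX_c$ generates a unique global smooth solution of \eqref{VP}, compactly supported on bounded time intervals. If $\|f^{\ini}\|_{L^1\cap L^\infty}\le A$, then $Q(t)\le C(A,T)$ on $[0,T]$.
\end{proposition}

For both signs this is contained in \cite[Theorems 1.2 and 1.3]{Wu}. For the sign $+$ see also \cite{Kn} and the main estimate of \cite[Section 2.1]{R23}. The estimates of \cite{R23,Wu} bound the integral of $|E|$ along characteristics, which bounds $Q$ because $\frac d{dt}|v|\le|E|$. What matters to us is that $C(A,T)$ does not depend on the size of the support in $x$.

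\begin{lemma}\label{lem:flow}
Let $\Phi$ be continuous and $T>0$.
\begin{itemize}
\item[i)] Every $f^{\ini}\in\cX^s$ generates a unique global classical solution with $Q$ locally bounded. It is of class $C^s$.
\item[ii)] The map $f^{\ini}\mapsto M_\Phi[f^{\ini}]$ is continuous from $\cX^s$ to $C([0,T])$.
\item[iii)] Let $g,h\in\cX_c$ and $h_a(x,v)\coloneqq h(x-a,v)$. Then $M_\Phi[g+h_a]\to M_\Phi[g]+M_\Phi[h]$ in $C([0,T])$ as $|a|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f,g$ be two solutions on $[0,T]$, with flows $Z_f=(x_f,v_f)$ and $Z_g=(x_g,v_g)$. Constants may depend on $T$, on the $L^1\cap L^\infty$ norms and on the velocity supports of $f$ and $g$. In particular both electric fields are bounded by $C$. Fix a set $S\supset\supp g^{\ini}$ and put $D(t)\coloneqq\sup_S|Z_f(t)-Z_g(t)|$. Let $E_r$ be the field generated by $r\coloneqq(f^{\ini}-g^{\ini})\circ Z_f^{-1}$. For $z\in S$,
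\[
E_f(x_f(z))-E_g(x_g(z))=E_r(x_f(z))-\int\big[\nabla K(x_f(z)-x_f(z'))-\nabla K(x_g(z)-x_g(z'))\big]g^{\ini}(z')\,dz' .
\]
The images of $g^{\ini}dz'$ under $x_f$ and $x_g$ have bounded densities. Hence the region $|x_g(z)-x_g(z')|\le4D$ contributes at most $CD$ to the integral. Outside this region the bracket is at most $CD|x_g(z)-x_g(z')|^{-3}$. Therefore
\[
D(t)\le \int_0^t\Big(CD\,(1+|\log D|)+\sup_{z\in S}|E_r(x_f(z))|\Big)\,dt' .
\]
By Osgood's lemma, $\sup_{[0,T]}D$ tends to zero with the last term.

Take first $S=\R^6$ and use $\|E_r\|_\infty\le C\|f^{\ini}-g^{\ini}\|_{L^1\cap L^\infty}$. This gives uniqueness. Together with Proposition \ref{prop:known}, it also shows that the flows of a sequence in $\cX_c$ converging to $f^{\ini}$ form a Cauchy sequence, which gives existence. Regularity is propagated in the usual way by the inequality $\|\nabla E\|_\infty\le C\log(e+\|\nabla\rho\|_\infty)$, whose constant depends only on $\|\rho\|_{L^1\cap L^\infty}$, see \cite[Lemma P1]{Re07}. Since $M_\Phi(t)=\int\Phi(v_f(t,z))f^{\ini}(z)\,dz$, we obtain ii) as well.

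For iii), compare the solutions with data $g+h_a$ and $g$, and take $S=\supp g$. By Proposition \ref{prop:known} the constants do not depend on $a$, and the spatial support of $r$ stays at distance at least $|a|-C$ from $x_f(S)$. So $E_r=O(|a|^{-2})$ there, and $D\to0$. It remains to exchange the roles of $g$ and $h_a$.
\end{proof}

\subsection{An approximation lemma}

We shall take two successive limits in equations of the form
\begin{equation}\label{abstract}
\partial_\tau F+u\,\partial_\zeta F+\cB(\tau)[F]\cdot\nabla_wF=0,\qquad w=(y,V,\zeta,u)\in\C\times\C\times\R\times\R=\R^6 .
\end{equation}
Here $\cB(\tau):C_c^\infty(\R^6)\to C^\infty(\R^6;\R^6)$ is linear and depends smoothly on $\tau$. Let $\Gamma_L\coloneqq\{|w|\le L\}$. We call a family of such operators \emph{admissible} if, for all $L$ and $s$ and all $F$ supported in $\Gamma_L$,
\[
\|\cB(\tau)[F]\|_{C^s(\Gamma_L)}\le C_{L,s}\|F\|_{C^s},\qquad |\cB(\tau)[F](w)|\le C_L(1+|w|)\|F\|_\infty\quad(w\in\R^6),
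\]
with constants that are uniform in $\tau$ and over the family.

\begin{lemma}\label{lem:approx}
Let $(\cB_n)_{n\ge1}$ be admissible. Let $\widetilde F_n$ be smooth functions on $[0,T]\times\R^6$, supported in a fixed ball and bounded in $L^\infty_\tau C^s_w$ for every $s$. Assume that $\widetilde F_n$ solves \eqref{abstract} with $\cB=\cB_n$ up to an error $r_n$, where $\|r_n\|_\infty\to0$. Then, for large $n$, this equation has a smooth solution $F_n$ on $[0,T]$ with $F_n(0)=\widetilde F_n(0)$. The $F_n$ are supported in a fixed ball, and $\|F_n-\widetilde F_n\|_{L^\infty([0,T]\times\R^6)}\to0$.
\end{lemma}

\begin{proof}
The usual iteration on linear transport equations is bounded in each $C^s$ and contracts in $C^0$ for a short time. It gives a unique smooth solution, which persists as long as its support and its $C^1$ norm stay bounded.

Let $\widetilde F_n$ be supported in $\Gamma_{L_0}$, so that $|\cB_n[\widetilde F_n](w)|\le C_0(1+|w|)$. Choose $L$ such that any curve which starts in $\Gamma_{L_0}$ and satisfies
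\begin{equation}\label{speed}
|\dot w|\le (C_0+1)(1+|w|)
\end{equation}
remains in $\Gamma_{L/2}$ on $[0,T]$. Put $H_n\coloneqq F_n-\widetilde F_n$. Consider the maximal subinterval of $[0,T]$, starting at $0$, on which $F_n$ exists, is supported in $\Gamma_L$ and satisfies $\|H_n\|_{C^1}\le1$. Differentiating \eqref{abstract} twice we get there
\[
\|F_n(\tau)\|_{C^2}\le C+C\int_0^\tau(1+\|F_n\|_{C^1})\|F_n\|_{C^2}\,d\tau',
\]
so $H_n$ is bounded in $C^2$ uniformly in $n$. Moreover
\[
\big(\partial_\tau+u\partial_\zeta+\cB_n[F_n]\cdot\nabla\big)H_n=-\cB_n[H_n]\cdot\nabla\widetilde F_n-r_n,
\]
and Gr\"onwall's lemma gives $\|H_n\|_\infty\le C\|r_n\|_\infty$. By interpolation $\|H_n\|_{C^1}\to0$. For large $n$ we also have $|\cB_n[H_n]|\le1$ on $\Gamma_L$. So the characteristics obey \eqref{speed}, and $F_n$ is supported in $\Gamma_{L/2}$. Hence the maximal interval is all of $[0,T]$.
\end{proof}

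\subsection{The averaged system}\label{sec:averaged}

Let $R\ge1$ and $\sigma,\varepsilon\in(0,1)$. We look for solutions of the form
\begin{equation}\label{scaling}
f(t,x,v)=\frac\varepsilon\sigma\,F(\tau,w),\qquad \tau=\varepsilon t,\qquad w=(y,V,\zeta,u)=\Big(\frac XR,\;V,\;\frac{\varepsilon x_3}{\sigma},\;\frac{v_3}\sigma\Big).
\end{equation}
They describe columns of density $\varepsilon$, radius $R$ and length $\sigma/\varepsilon$. Note that
\begin{equation}\label{mass}
f\,dxdv=R^2\sigma\,F\,dw,
\end{equation}
so the mass does not depend on $\varepsilon$. At the position of the particle $w$, the electric field equals $\varepsilon\,\cE^\varepsilon_t[F](w)$, where
\[
\cE^\varepsilon_\theta[F](w)\coloneqq\int\frac{\xi}{4\pi|\xi|^3}\,F\Big(y-\frac{\xi_\perp+ie^{i\theta}(V-V')}{R},\,V',\,\zeta-\frac{\varepsilon\xi_3}\sigma,\,u'\Big)\,d\xi\,dV'du' .
\]
By \eqref{char}, $f$ solves \eqref{VP} if and only if $F$ solves \eqref{abstract} with $\cB(\tau)=\cB^\varepsilon_{\tau/\varepsilon}$, where
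\[
\cB^\varepsilon_\theta\coloneqq\Big(\frac iR\,\cE^\varepsilon_{\theta,\perp},\;e^{-i\theta}\cE^\varepsilon_{\theta,\perp},\;0,\;\frac1\sigma\,\cE^\varepsilon_{\theta,3}\Big).
\]
These formulas also make sense for $\varepsilon=0$. Next, with $D\coloneqq V-V'$ and with $b,\beta$ ranging in $\C$, we define
\begin{align*}
U_\infty[F]&\coloneqq\frac i{2\pi}\int\frac{F(y-b,V',\zeta,u')}{\bar b}\,db\,dV'du',\qquad
A_\infty[F]\coloneqq-\frac i2\int D\,F(y,V',\zeta,u')\,dV'du',\\
U_R[F]&\coloneqq U_\infty[F]-\frac{i}{2\pi R}\int_{|\beta|<1}\frac{D}{\bar\beta}\,F\Big(y-\frac{D\beta}R,V',\zeta,u'\Big)\,d\beta\,dV'du',\\
A_R[F]&\coloneqq-\frac i{2\pi}\int_{|\beta|<1}D\,F\Big(y-\frac{D\beta}R,V',\zeta,u'\Big)\,d\beta\,dV'du',
\end{align*}
and $\cA_R\coloneqq(U_R,A_R,0,0)$ for $1\le R\le\infty$. These operators do not depend on $\sigma$.

\begin{lemma}\label{lem:operators}
\begin{itemize}
\item[i)] For fixed $R$ and $\sigma$, the family $(\cB^\varepsilon_\theta)_{0\le\varepsilon<1,\,\theta\in\R}$ is admissible. As $\varepsilon\to0$, $\cB^\varepsilon_\theta[F]\to\cB^0_\theta[F]$ uniformly on $\Gamma_L$, uniformly in $\theta$ and in $F$ supported in $\Gamma_L$ with $\|F\|_{C^1}\le1$.
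\item[ii)] The mean of $\cB^0_\theta$ over $\theta\in[0,2\pi]$ is $\cA_R$.
\item[iii)] The family $(\cA_R)_{1\le R\le\infty}$ is admissible. For $F$ supported in $\Gamma_L$ one has $|\cA_R[F]-\cA_\infty[F]|\le C_LR^{-1}\|F\|_{C^1}$ on $\Gamma_L$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $F$ be supported in $\Gamma_L$. For fixed $(V',u')$, the variable $\xi_\perp$ in the integral defining $\cE_\theta^\varepsilon$ is confined to a disc of radius $RL$. Since $\int_\R|\xi|^{-2}d\xi_3=\pi/|\xi_\perp|$, we get $\|\cE_\theta^\varepsilon[F]\|_\infty\le C_{L}R\|F\|_\infty$. Derivatives in $w$ fall on $F$, and admissibility follows. Passing from $\varepsilon$ to $0$ changes the integrand by at most $C|\xi|^{-2}\min(1,\varepsilon|\xi_3|/\sigma)$. For $w\in\Gamma_L$ the variable $\xi_\perp$ stays in a fixed bounded set, so dominated convergence applies.

ii) For $\varepsilon=0$ we integrate in $\xi_3$. The third component vanishes by oddness, and the transverse kernel becomes $1/(2\pi\bar\xi_\perp)$. Substituting $\xi_\perp=Rb-ie^{i\theta}D$ we find
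\[
\cE^0_{\theta,\perp}[F]=\frac{R^2}{2\pi}\int\frac{F(y-b,V',\zeta,u')}{R\bar b+ie^{-i\theta}\bar D}\,db\,dV'du' .
\]
For $R|b|\ne|D|$, expansion in a geometric series gives
\[
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{R\bar b+ie^{-i\theta}\bar D}=\frac{\mathbf 1_{R|b|>|D|}}{R\bar b},\qquad
\frac1{2\pi}\int_0^{2\pi}\frac{e^{-i\theta}\,d\theta}{R\bar b+ie^{-i\theta}\bar D}=\frac{\mathbf 1_{R|b|<|D|}}{i\bar D}.
\]
On the disc $R|b|<|D|$ we put $b=D\beta/R$, and we arrive at the formulas for $U_R$ and $A_R$.

iii) This is read off from the definitions, because $1/|b|$ is locally integrable in $\C$ and derivatives in $w$ fall on $D$ or on $F$.
\end{proof}

\subsection{Resonance in the limit system}

\begin{proposition}\label{prop:resonance}
There is an absolute constant $c_0>0$ such that, for every $\Lambda\ge1$, equation \eqref{abstract} with $\cB=\cA_\infty$ has a smooth, compactly supported solution $F\ge0$ on $[0,2]$ with the following properties: $|V|\le\frac56$ and $|u|\le2$ on $\supp F(0)$, and
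\begin{equation}\label{limitgain}
\int_{|V|\ge\Lambda}F(2,w)\,dw>\frac{c_0}{\Lambda^2}\,\|F(0)\|_1 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1}. (\textit{Reduction to a linear equation}). Fix a radial probability density $\mu\in C_c^\infty(\C)$ supported in $\{|V|\le\frac16\}$. We seek
\[
F=n(\tau,y,\zeta,u)\,\mu\big(V-W(\tau,y,\zeta,u)\big),
\]
where $n\ge0$ and $W\in\C$ are smooth and radial in $y$, and $n$ is a compactly supported solution of $(\partial_\tau+u\partial_\zeta)n=0$. Since $F$ is radial in $y$, the field $U_\infty[F]$ is tangent to the circles $|y|=\mathrm{const}$. So $U_\infty[F]\cdot\nabla_yF=0$. Furthermore
\[
A_\infty[F]=-\frac i2\Big(\int n\,du'\Big)(V-W)-\frac i2\mathcal LW,\qquad \mathcal LW(u)\coloneqq\int n(u')\big(W(u)-W(u')\big)\,du' .
\]
The first term is orthogonal to $\nabla\mu(V-W)$. Hence $F$ is a solution as soon as
\begin{equation}\label{linear}
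(\partial_\tau+u\partial_\zeta)W+\frac i2\mathcal LW=0 .
\end{equation}
For given $n$ this equation is linear, and Duhamel's formula gives a global smooth solution for smooth data. The operator $\mathcal L$ is symmetric in $L^2(n\,du)$. Consequently, if $W_*$ solves \eqref{linear} up to an error $r$ and $W(0)=W_*(0)$, then
\begin{equation}\label{unitary}
\|(W-W_*)(2)\|_{L^2(n(2))}\le\int_0^2\|r(\tau)\|_{L^2(n(\tau))}\,d\tau,
\end{equation}
where the norms are taken in $(y,\zeta,u)$.

\textbf{Step 2}. (\textit{Two streams}). Fix a radial $a\in C_c^\infty(\C;[0,1])$ equal to $1$ on the unit disc, and a probability density $p\in C_c^\infty((0,1))$. Let $\lambda\coloneqq8\Lambda$, let $\kappa,\nu\in(0,1)$ be small, and put $p_\nu(u)\coloneqq\nu^{-1}p(u/\nu)$. We take $n=n_0+n_1$, where
\[
n_0\coloneqq2\lambda\,a(y)\,p(\zeta-u\tau)\,p_\nu(u),\qquad n_1\coloneqq\frac\kappa\lambda\,a(y)\,p(\zeta+1-u\tau)\,p_\nu(u-1).
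\]
Thus a light stream $n_1$ crosses a heavy stream $n_0$ which is nearly at rest. The total mass is at most $C\lambda$, where $C$ denotes absolute constants. Define
\[
\psi(y,\zeta)\coloneqq\lambda\,a(y)\int_{-\infty}^\zeta p,\qquad W_*\coloneqq\tfrac12(1+iu\psi)\,e^{-i\psi},
\]
and let $W$ solve \eqref{linear} with $W(0)=W_*$. On $\supp n_1(0)$ we have $\psi=0$, and on $\supp n_0(0)$ we have $|u\psi|\le\nu\lambda$. For small $\nu$ it follows that $|W_*|\le\frac23$ on $\supp n(0)$, which gives the claim on $\supp F(0)$.

The function $W_*$ does not depend on $\tau$, and $W_*(u)-W_*(u')=\frac i2(u-u')\psi e^{-i\psi}$. So its error in \eqref{linear} is given by
\[
2e^{i\psi}r=u\,\partial_\zeta\psi\,\big(i(u-1)+u\psi\big)-\frac\psi2\int(u-u')\,n(u')\,du' .
\]
Let $\rho_1\coloneqq\int n_1\,du\le C\kappa/\lambda$. For $\tau\in[0,2]$ and $|u|\le2$, the last integral equals $2u\,\partial_\zeta\psi+(u-1)\rho_1+O_\lambda(\nu)$. Therefore
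\[
2e^{i\psi}r=u(u-1)(i+\psi)\,\partial_\zeta\psi-\tfrac12(u-1)\psi\rho_1+O_\lambda(\nu).
\]
On $\supp n$ we have $u(u-1)=O(\nu)$, and $\psi\le\lambda$ everywhere. Choosing $\nu$ small in terms of $\lambda$ and $\kappa$, we obtain $|r|\le C\kappa$ on $\supp n$. By \eqref{unitary},
\begin{equation}\label{L2error}
\|(W-W_*)(2)\|^2_{L^2(n(2))}\le C\kappa^2\lambda .
\end{equation}

\textbf{Step 3}. (\textit{Conclusion}). On $\supp n_1(2)$ we have $\zeta\ge1$ and $u\ge1$. The part of this stream with $|y|\le1$ has mass $\pi\kappa/\lambda$, and on it $\psi=\lambda$ and $|W_*|\ge\lambda/2$. By \eqref{L2error}, the set where $|W-W_*|>\lambda/4$ has mass at most $C\kappa^2/\lambda$. We fix $\kappa$ to be a small absolute constant. Then $|W|\ge\lambda/4=2\Lambda$ on a set of mass at least $\kappa/\lambda$, and the corresponding particles have $|V|\ge\Lambda$. Since $\|F(0)\|_1\le C\lambda$, this proves \eqref{limitgain}.
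\end{proof}

\subsection{Return to the Vlasov-Poisson system}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $F$ be given by Proposition \ref{prop:resonance}. We choose $R$, $\sigma$ and $\varepsilon$ in this order.

\textbf{Step 1}. (\textit{Choice of $R$ and $\sigma$}). By Lemma \ref{lem:operators} iii), Lemma \ref{lem:approx} applies to $\cA_R$ as $R\to\infty$, with $F$ as the approximate solution. Uniform convergence with supports in a fixed ball preserves the strict inequality \eqref{limitgain}. So for large $R$, equation \eqref{abstract} with $\cB=\cA_R$ has a smooth compactly supported solution $F^R$ on $[0,2]$ which satisfies $F^R(0)=F(0)$ and \eqref{limitgain}. We fix such an $R$, large enough that
\[
\sigma\coloneqq\frac{m}{R^2\|F(0)\|_1}\le\frac14 .
\]

\textbf{Step 2}. (\textit{Choice of $\varepsilon$}). Define
\[
S(\tau,\theta)\coloneqq\Big(\int_0^\theta(\cB^0_{\theta'}-\cA_R)[F^R(\tau)]\,d\theta'\Big)\cdot\nabla_wF^R(\tau),\qquad \widetilde F_\varepsilon(\tau)\coloneqq F^R(\tau)-\varepsilon S(\tau,\tau/\varepsilon).
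\]
The function $S$ is smooth and compactly supported in $w$. By Lemma \ref{lem:operators} ii) it is $2\pi$-periodic in $\theta$, so all its derivatives are bounded. We have $\widetilde F_\varepsilon(0)=F(0)$, and
\[
\partial_\tau\widetilde F_\varepsilon+u\partial_\zeta\widetilde F_\varepsilon+\cB^\varepsilon_{\tau/\varepsilon}[\widetilde F_\varepsilon]\cdot\nabla\widetilde F_\varepsilon=\big(\cB^\varepsilon_{\tau/\varepsilon}-\cB^0_{\tau/\varepsilon}\big)[F^R]\cdot\nabla F^R+O(\varepsilon).
\]
By Lemma \ref{lem:operators} i) the right-hand side tends to $0$ uniformly, and Lemma \ref{lem:approx} applies again. For small $\varepsilon$, the exact solution with datum $F(0)$ therefore satisfies \eqref{limitgain}.

Let $f$ be the solution of \eqref{VP} which corresponds to it through \eqref{scaling}. On $\supp f^{\ini}$ we have $|v|^2\le\frac{25}{36}+4\sigma^2<1$, so $f^{\ini}\in\cX_c$. By \eqref{mass}, $\|f^{\ini}\|_1=m$ and \eqref{eq:transfer} holds at $T=2/\varepsilon$. Finally $\|f^{\ini}\|_{C^s}\le C\varepsilon$ with $C$ independent of $\varepsilon$, and this is at most $\eta$ for small $\varepsilon$.
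\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Lemma \ref{lem:flow} ii), the sets
\[
\mathcal O_n\coloneqq\Big\{f^{\ini}\in\cX^\infty:\ \sup_{t\ge0}M_\Phi[f^{\ini}](t)>n\Big\}
\]
are open. To see that they are dense, fix $g\in\cX_c$, $m,\eta>0$ and $s\in\mathbb N$. Choose $\Lambda$ such that $c_0m\Lambda^{-2}\inf_{|v|\ge\Lambda}\Phi>n$. Theorem \ref{thm:transfer} gives $h\in\cX_c$ and $T$ with $\|h\|_1=m$, $\|h\|_{C^s}\le\eta$ and $M_\Phi[h](T)>n$. Since $\Phi\ge0$, Lemma \ref{lem:flow} iii) shows that $g+h_a\in\mathcal O_n$ for large $|a|$. Translations preserve the norms of $h$, so $\mathcal O_n$ is dense.

By Baire's theorem $\bigcap_n\mathcal O_n$ is a dense $G_\delta$. As $M_\Phi$ is locally bounded in time, this is the set of data in the statement. The last assertion follows by taking $\Phi(v)=|v|^2\log(1+|v|)$, which is at most $C_k(1+|v|^k)$ for each $k>2$.
\end{proof}

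\section{Polynomial growth}\label{sec:poly}

\subsection{A train of gyrating columns}

Let $d$ be a large integer, and let $N$ be an integer which is large in terms of $d$. We set
\begin{equation}\label{parameters}
R=N^5,\qquad \sigma=N^{-12},\qquad \delta=N^{-36},\qquad \varepsilon=N^{-d},\qquad \ell=\frac\sigma\varepsilon,\qquad T=\frac{N^2}\varepsilon .
\end{equation}
As before, $R$, $\ell$ and $\varepsilon$ are the radius, length and density of a column, and $\sigma$ is the drift speed. The new parameter $\delta$ is a thermal speed. Note that $T/\ell=N^{14}$.

In this section $c$, $C$ and the constants in $O(\cdot)$ are absolute. We write $A=\tO(A')$ if $|A|\le N^CA'$ for all $N\ge N_0(d)$, where $C$ \emph{does not depend on $d$}. For example, $\log\ell=\tO(1)$, $1/\ell=\tO(\varepsilon)$ and $T=\tO(1/\varepsilon)$. A quantity which is $\tO(\varepsilon^{1/3})$ is smaller than $\delta$ once $d$ is large. We use this finitely many times.

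Let $G(q)\coloneqq c\,e^{-1/(1-q)}$ for $0\le q<1$ and $G(q)\coloneqq0$ for $q\ge1$, normalized by $\int_{\R^4}G(|\xi|^2)\,d\xi=2\pi$. For $1\le j\le N$ put $W_j\coloneqq\frac12(-1)^{j-1}$ and
\[
q_j\coloneqq\frac{|V-W_j|^2+v_3^2}{\delta^2}+\frac{|X|^2}{R^2}+\frac{(x_3-tv_3-4j\ell)^2}{\ell^2},\qquad \cM_j\coloneqq\frac{\varepsilon}{\delta^3}\,G(q_j).
\]
By \eqref{char}, $q_j$ is constant along the characteristics when $E=0$. The function $\cM_j$ describes a column whose centre
\[
c_j(t)\coloneqq(-ie^{it}W_j,\;4j\ell)
\]
moves on a Larmor circle. We add a light bunch which drifts towards the columns, and define
\[
f_0^{\ini}\coloneqq\varepsilon^2\,G\Big(\frac{|x|^2+|v-\sigma e_3|^2}{\delta^2}\Big),\qquad h^N\coloneqq f_0^{\ini}+\sum_{j=1}^N\cM_j|_{t=0}\in\cX_c .
\]
Each column has mass $C\varepsilon R^2\ell=CN^{-2}$, and the bunch has mass $c\,\varepsilon^2\delta^6$. The supports are disjoint, so
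\begin{equation}\label{small}
\|h^N\|_1\le CN^{-1},\qquad \|h^N\|_{C^s}\le C_s\,\varepsilon\,\delta^{-3-s}=C_sN^{36(s+3)-d}.
\end{equation}

\begin{proposition}\label{prop:train}
There is $d_0$ such that, for $d\ge d_0$ and $N\ge N_0(d)$, the solution $f$ with datum $h^N$ satisfies
\[
\int_{|v|\ge N-1}f(t)\,dxdv\ge\mu_N\coloneqq cN^{-2d-216}\qquad\text{for all }t\in I_N\coloneqq[5N^{d+1},N^{d+2}].
\]
\end{proposition}

Write $f=f_0+f_1+\dots+f_N$, where the terms are obtained by transporting $f_0^{\ini}$ and $\cM_j|_{t=0}$ with the flow of $f$. Let $T_*\in(0,T]$ be the largest time such that on $[0,T_*]$
\begin{equation}\label{bootstrap}
q_j\le2\ \text{ on }\supp f_j\quad(1\le j\le N),\qquad\qquad |X|\le1,\ \ |v|\le2N\ \text{ on }\supp f_0 .
\end{equation}
In the next two subsections we work on $[0,T_*]$ and improve these bounds.

\subsection{Stability of the columns}

The density of $\cM_j$ is $\bar\rho(t,x-c_j(t))$, where
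\begin{equation}\label{rhobar}
\bar\rho(t,x)=\varepsilon\int_{\R^3}G\Big(|\xi|^2+\frac{|x_\perp+i\delta\xi_\perp|^2}{R^2}+\frac{(x_3-t\delta\xi_3)^2}{\ell^2}\Big)\,d\xi .
\end{equation}
This function is invariant under rotations about the $x_3$-axis. For $t\le T$ it is supported in the cylinder $\Omega\coloneqq\{|x_\perp|\le2R,\ |x_3|\le\frac32\ell\}$, which satisfies
\begin{equation}\label{kernels}
\sup_x\int_\Omega\frac{dx'}{|x-x'|^2}\le CR,\qquad \sup_x\int_\Omega\frac{dx'}{|x-x'|}\le CR^2\log\ell=\tO(1).
\end{equation}
Let $\bar\phi\coloneqq K\star\bar\rho$ and $\bar E\coloneqq-\nabla\bar\phi$. We have $\bar\rho=O(\varepsilon)$, and each derivative of $\bar\rho$ in $t$ or $x_3$ gains a factor $1/\ell$. Hence, uniformly on $[0,T]\times\R^3$,
\begin{equation}\label{phibar}
\bar\phi=\tO(\varepsilon),\qquad \partial_t\bar\phi,\ \bar E_3,\ \partial_3\bar E_3=\tO(\varepsilon^2).
\end{equation}

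\begin{lemma}\label{lem:columns}
For large $d$ we have $q_j\le\frac32$ on $\supp f_j(t)$ for $t\le T_*$ and $1\le j\le N$. Moreover, uniformly on $[0,T_*]\times\R^3$,
\begin{equation}\label{field}
E(t,x)=\sum_{j=1}^N\bar E\big(t,x-c_j(t)\big)+\tO(\varepsilon^{4/3}).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1}. (\textit{The gyrating frame}). Fix $j$. Since $\ddot c_j=-\dot c_j\wedge B$, the change of variables $(x,v)\mapsto(x-c_j,v-\dot c_j)$ leaves \eqref{VP} invariant. We use the new variables until the end of the proof, and still call them $(x,v)$. Then $q_j$ becomes
\[
q=\frac{|v|^2}{\delta^2}+\frac{|x_\perp+iv_\perp|^2}{R^2}+\frac{(x_3-tv_3)^2}{\ell^2},
\]
and $\{q\le2\}\subset\Omega\times\{|v|\le2\delta\}$. With $\alpha\coloneqq\delta^{-2}+R^{-2}$ and $\beta\coloneqq t^2\ell^{-2}-R^{-2}$ we have
\begin{equation}\label{gradq}
\frac12\nabla_vq=\alpha v+\beta v_3e_3-\frac{tx_3}{\ell^2}\,e_3-\frac{(ix_\perp,0)}{R^2}.
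\end{equation}
Here $|\beta|\le N^{28}$, and all four terms are $\tO(1)$ on $\{q\le2\}$.

Let $h\coloneqq f_j-\cM_j$, with density $\rho_h$, current $J_h\coloneqq\int vh\,dv$ and field $E_h\coloneqq-\nabla K\star\rho_h$. We split $E=\bar E+E_h+E_{\mathrm{ext}}$, where $E_{\mathrm{ext}}$ is generated by the other columns and by the bunch. By \eqref{bootstrap}, the other columns lie at distance at least $\ell$ from $\Omega$, so their field is $O(\ell^{-2})$ there. Also by \eqref{bootstrap}, the density of the bunch is $\tO(\varepsilon^2)$ in $L^1\cap L^\infty$, so its field is $\tO(\varepsilon^2)$ everywhere. Thus $E_{\mathrm{ext}}=\tO(\varepsilon^2)$ on $\Omega$. By symmetry $\bar E\cdot(ix_\perp,0)=0$. Using \eqref{phibar} and \eqref{gradq} we conclude that
\begin{equation}\label{mainpart}
\frac12(\bar E+E_{\mathrm{ext}})\cdot\nabla_vq=\alpha\,v\cdot\bar E+\tO(\varepsilon^2)\qquad\text{on }\{q\le2\}.
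\end{equation}

\textbf{Step 2}. (\textit{A coercive functional}). Let $\cD(t)\coloneqq\int qh\,dxdv$, so that $\cD(0)=0$. Let $G^{-1}:[0,G(0)]\to[0,1]$ be the inverse of $G|_{[0,1]}$, and put $\mathcal C(r)\coloneqq-\int_0^rG^{-1}$. Since $\mathcal C''\ge1/\|G'\|_\infty$, we have
\[
\mathcal C(r)-\mathcal C(G(q))+q\,(r-G(q))\ge c\,(r-G(q))^2\qquad\text{for }0\le r\le G(0),\ q\ge0 .
\]
For $q\le1$ this is Taylor's formula, and for $q>1$ it follows from the case $q=1$. We apply it with $r=\delta^3f_j/\varepsilon$ and integrate. The functions $f_j(t)$ and $\cM_j(t)$ are equimeasurable, so the terms containing $\mathcal C$ cancel, and $\|h\|_2^2\le C\varepsilon\delta^{-3}\cD$. As $h$ is supported in $\Omega\times\{|v|\le2\delta\}$ and $\varepsilon|\Omega|\le C$, we get
\begin{equation}\label{coercive}
\|\rho_h\|_2+\delta^{-1}\|J_h\|_2\le C\sqrt{\varepsilon\cD},\qquad \|h\|_1\le C\sqrt{\cD},\qquad \|\rho_h\|_\infty\le C\varepsilon .
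\end{equation}

\textbf{Step 3}. (\textit{Evolution of $\cD$}). The integral $\int q\cM_j$ is constant in time, and $\int\cM_j\nabla_vq\,dv=0$. Hence $\dot\cD=\int E\cdot\nabla_vq\,f_j=\int E\cdot\nabla_vq\,h$. Symmetrizing the double integral shows that $\int E_h\cdot(ix_\perp,0)\rho_h\,dx=0$. By \eqref{gradq}, \eqref{mainpart} and \eqref{coercive},
\begin{align*}
\frac12\dot\cD&=\alpha\int(\bar E+E_h)\cdot J_h\,dx+\beta\int E_{h,3}J_{h,3}\,dx-\frac t{\ell^2}\int x_3E_{h,3}\rho_h\,dx+\tO\big(\varepsilon^2\sqrt\cD\big)\\
&\eqqcolon\mathcal T_1+\mathcal T_2+\mathcal T_3+\tO\big(\varepsilon^2\sqrt\cD\big).
\end{align*}
We estimate the three terms with Schur's test, using \eqref{kernels} and \eqref{coercive}. For $\mathcal T_1$, the continuity equation $\partial_t\rho_h+\nabla\cdot J_h=0$ and \eqref{phibar} give
\[
\mathcal T_1=-\alpha\dot{\mathcal P}+\alpha\int\partial_t\bar\phi\,\rho_h\,dx=-\alpha\dot{\mathcal P}+\tO\big(\varepsilon^2\sqrt\cD\big),
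\]
where
\[
\mathcal P\coloneqq\int\Big(\bar\phi+\frac12K\star\rho_h\Big)\rho_h\,dx=\tO\big(\varepsilon\sqrt\cD+\varepsilon\cD\big).
\]
For $\mathcal T_2$ we have $\|E_h\|_{L^2(\Omega)}\le CR\|\rho_h\|_2$, so that
\[
|\mathcal T_2|\le CN^{28}R\,\delta\,\varepsilon\cD=CN^{-3}\varepsilon\cD .
\]
For $\mathcal T_3$ we symmetrize once more:
\[
|\mathcal T_3|=\frac t{8\pi\ell^2}\,\Big|\iint\frac{(x_3-x_3')^2}{|x-x'|^3}\rho_h(x)\rho_h(x')\,dxdx'\Big|=\tO(\varepsilon^2\cD).
\]
Let $\cD_*\coloneqq\sup_{[0,T_*]}\cD$. Integrating over a time at most $N^2/\varepsilon$, we obtain
\[
\cD_*\le\big(CN^{-1}+\tO(\varepsilon)\big)\cD_*+\tO(\varepsilon)\sqrt{\cD_*}.
\]
For large $d$ and $N$ this implies $\cD_*=\tO(\varepsilon^2)$.

\textbf{Step 4}. (\textit{Conclusion}). By \eqref{coercive} we now have $\|\rho_h\|_2=\tO(\varepsilon^{3/2})$, and therefore
\[
\|E_h\|_\infty\le C\|\rho_h\|_2^{2/3}\|\rho_h\|_\infty^{1/3}=\tO(\varepsilon^{4/3}).
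\]
Summing over $j$ and adding the field of the bunch gives \eqref{field}. Along a characteristic in $\supp f_j$, \eqref{mainpart} and \eqref{phibar} yield
\[
\frac12\frac{dq}{dt}=\frac12E\cdot\nabla_vq=-\alpha\frac d{dt}\big[\bar\phi(t,x(t))\big]+\tO(\varepsilon^{4/3}).
\]
Since $q\le1$ initially, we find $q\le1+\tO(\varepsilon^{1/3})\le\frac32$.
\end{proof}

\subsection{Acceleration of the bunch}

\begin{proof}[Proof of Proposition \ref{prop:train}]
We return to the original variables and follow a characteristic issued from $\supp f_0^{\ini}$, for $t\le T_*$.

\textbf{Step 1}. (\textit{The field seen by the particle}). By \eqref{field} and \eqref{phibar}, $E_3=\tO(\varepsilon^{4/3})$. Hence $v_3=\sigma+O(\delta)$, and
\begin{equation}\label{drift}
x_3/\ell=\varepsilon t+O(N^{-22}).
\end{equation}
Let $\chi(\zeta)\coloneqq\frac1{2\pi}\int_{\R^3}G(|\xi|^2+\zeta^2)\,d\xi$. This is a smooth probability density supported in $[-1,1]$. For $|x_\perp|\le3N$, formula \eqref{rhobar} gives
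\[
\bar\rho(t,x)=2\pi\varepsilon\chi(x_3/\ell)+O(\varepsilon N^{-8}).
\]
The field $\bar E_\perp$ is radial, with planar divergence $\bar\rho-\partial_3\bar E_3$. So it equals $x_\perp/2$ times the mean of $\bar\rho-\partial_3\bar E_3$ over the horizontal disc of radius $|x_\perp|$ centred on the axis. By \eqref{phibar},
\[
\bar E_\perp(t,x)=\pi\varepsilon\chi(x_3/\ell)\,x_\perp+O(\varepsilon N^{-7})\qquad\text{for }|x_\perp|\le3N .
\]
For our particle, $(x-c_j)_\perp=X-ie^{it}(V-W_j)$ has modulus at most $3N$, by \eqref{bootstrap}. We sum over $j$ and use \eqref{field} and \eqref{drift}. The result is
\[
E_\perp=\omega\,(X-ie^{it}V)+ie^{it}\varpi+O(\varepsilon N^{-6}),
\]
where
\[
\omega(t)\coloneqq\pi\varepsilon\sum_{j=1}^N\chi(\varepsilon t-4j),\qquad \varpi(t)\coloneqq\pi\varepsilon\sum_{j=1}^NW_j\,\chi(\varepsilon t-4j).
\]

\textbf{Step 2}. (\textit{Integration of the motion}). Put $\Theta(t)\coloneqq\int_0^t\omega$. Then \eqref{char} becomes
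\begin{align*}
\frac d{dt}\big(e^{i\Theta}V\big)&=i\varpi e^{i\Theta}+e^{-it}a_1+O(\varepsilon N^{-6}),& a_1&\coloneqq e^{i\Theta}\omega X,\\
\frac d{dt}\big(e^{-i\Theta}X\big)&=e^{it}a_2+O(\varepsilon N^{-6}),& a_2&\coloneqq e^{-i\Theta}(\omega V-\varpi).
\end{align*}
Since $\dot X,\dot V=\tO(\varepsilon)$, we have $a_1,a_2=\tO(\varepsilon)$ and $\dot a_1,\dot a_2=\tO(\varepsilon^2)$. One integration by parts shows that the oscillating terms contribute $\tO(\varepsilon)$ over $[0,t]$. As $X(0),V(0)=O(\delta)$ and $\varepsilon t\le N^2$, we get
\[
X(t)=O(N^{-4}),\qquad e^{i\Theta(t)}V(t)=\int_0^ti\varpi e^{i\Theta}\,dt'+O(N^{-4}).
\]
While $|\varepsilon t-4j|\le1$, we have $\varpi=W_j\dot\Theta$, and $\Theta$ increases from $(j-1)\pi$ to $j\pi$. So the $j$-th column contributes
\[
W_j\big(e^{ij\pi}-e^{i(j-1)\pi}\big)=-1
\]
to the last integral, and a partial crossing contributes at most $1$ in modulus. Hence $|X|\le\frac12$ and $|v|\le N+1$ on $[0,T_*]$. Together with Lemma \ref{lem:columns} this improves \eqref{bootstrap} strictly, so $T_*=T=N^{d+2}$.

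For $t\ge5N/\varepsilon$ all the columns have been crossed, and the integral equals $-N$. So every particle of the bunch has $|v|\ge N-1$ for $t\in I_N$. The mass of the bunch is $c\,\varepsilon^2\delta^6=\mu_N$.
\end{proof}

\subsection{Superposition}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Fix an integer $d\ge\max\{d_0,\,36(s+3)+1,\,214\}$ and let $\gamma\coloneqq1/(d+2)$. Let $g\in\cX_c$, and let $N$ run over the powers of $2$ which are at least some large $N_1$. We look for a datum of the form
\[
f^{\ini}=g+\sum_Nh^N_{a_N},\qquad a_N\in\R^3 .
\]
By \eqref{small}, the series converges in $\cX^s$ for any choice of the translations, and $\|f^{\ini}-g\|_{L^1\cap C^s}\le C_s/N_1$. So the data obtained in this way will be dense.

Choose continuous functions $\Phi_N$ with $\mathbf 1_{|v|\ge N-1}\le\Phi_N\le\mathbf 1_{|v|\ge N-2}$. We select the $a_N$ one after the other, in such a way that the partial sum $S_N\coloneqq g+\sum_{N'\le N}h^{N'}_{a_{N'}}$ satisfies
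\[
\min_{t\in I_{N'}}M_{\Phi_{N'}}[S_N](t)>\frac{\mu_{N'}}2\qquad\text{for all powers of two }N'\in[N_1,N].
\]
By Lemma \ref{lem:flow} iii), any sufficiently large $|a_N|$ will do. Indeed, the inequalities with $N'<N$ are inherited from the previous partial sum, and the one with $N'=N$ comes from Proposition \ref{prop:train}. We also arrange that $h^N_{a_N}$ vanishes for $|x|\le N$, so that $f^{\ini}\in C^\infty$. Passing to the limit with Lemma \ref{lem:flow} ii), we obtain
\[
\int_{|v|\ge N-2}f(t)\,dxdv\ge\frac{\mu_N}2\qquad\text{for all }N\text{ and all }t\in I_N .
\]
Every large $t$ lies in an interval $[5N^{d+1},5(2N)^{d+1}]$, which is contained in $I_N$. For such $t$ we have $t^\gamma\le N-2$ and $t^{-3}\le N^{-3d-3}\le\mu_N/2$, as required.
\end{proof}

\begin{remark}\label{rem:sign}
For $K=-1/(4\pi|x|)$ all the fields change sign. In \S\ref{sec:unbounded}, equation \eqref{linear} is replaced by its complex conjugate, and one uses $\overline{W_*}$ in place of $W_*$. In \S\ref{sec:poly}, the proof of Lemma \ref{lem:columns} does not use the sign of the potential energy. The functions $\omega$, $\varpi$ and $\Theta$ change sign, and each column still contributes $-1$. Nothing else is affected.
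\end{remark}

\end{document}
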